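\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\Be}{\mathrm B}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}

\title{The hopcount of first passage percolation on scale-free\\
random graphs with regularly varying weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the configuration model with i.i.d.\ power-law degrees of exponent
$\tau\in(2,3)$, and give its edges i.i.d.\ weights whose density is regularly
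varying at zero with index $a-1>-1$. We prove that the number of edges on the
optimal path between two typical connected vertices is asymptotically normal,
and asymptotically independent of the weight of the path. Its asymptotic mean
and variance are explicit multiples of $\log n$, which agree if and only if
$a=1$. The central limit theorem also holds conditionally on the weighted
graph, and no lower bound on the degrees is needed.

For these degrees, such a theorem was known for exponential weights, by work of
Bhamidi, van der Hofstad and Hooghiemstra [\emph{Ann.\ Appl.\ Probab.}\
\textbf{20} (2010) 1907--1965]. Our result proves, for $\tau\in(2,3)$, their
conjecture on powers of exponential weights.
\end{abstract}

\noindent\emph{AMS classification:} 60C05, 05C80, 60J80.\\
\emph{Keywords:} first passage percolation, configuration model, hopcount,
central limit theorem, explosive branching process.

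\section{Introduction}

When traffic in a network follows the cheapest route, a typical connection is
described by two numbers: the total weight $W_n$ of the route, and its number of
edges $H_n$, called the \emph{hopcount}. Here $n$ is the number of vertices.
Both depend on the degrees in the network and on the law of the edge weights.

Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10,BHHerr} found the limit
laws of $W_n$ and $H_n$ in the configuration model with exponential weights.
Their results come in two halves, according to the power-law exponent $\tau$ of
the degrees.
\begin{itemize}
\item[(a)] For $\tau>3$ the degrees have finite variance. This half has since
been extended to all weights with a density \cite{BHH17}.
\item[(b)] For $\tau\in(2,3)$ the variance is infinite. The limit law of $W_n$
has been extended to general explosive weights \cite{BHK17}. To our knowledge,
the central limit theorem (CLT) for $H_n$ has remained confined to exponential
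weights.
\end{itemize}
The proof in \cite{BHH10} uses the lack of memory of the exponential law. The
proof in \cite{BHH17} uses a Malthusian parameter, which does not exist in case
(b). We treat case (b) for all weights with a regularly varying density at zero,
by making the following picture rigorous.
\begin{quote}
\emph{As the optimal path climbs from either endpoint towards the vertices of
largest degree, each hop multiplies the weight that remains to be climbed by an
approximately Beta distributed factor. Up to a tight error, the hopcount is the
sum of two independent counts of such factors.}
\end{quote}

\section{Notation and definitions}

Let $D_1,\dots,D_n$ be i.i.d.\ copies of a nonnegative integer random variable
$D$. If their sum is odd, we add one to $D_n$. Let $L_n$ be the resulting total
degree. The configuration model (CM) gives $D_i$ half-edges to vertex $i$ and
matches all half-edges uniformly at random. Loops and multiple edges are kept.
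The edges receive i.i.d.\ weights, distributed as a variable $Y\in(0,\infty)$
with continuous distribution function $F$.

We assume throughout that
\begin{equation}\label{degree}
\PP(D>x)=x^{-(\tau-1)}L_D(x),\qquad \tau\in(2,3),
\end{equation}
and that $F$ has, on some interval $(0,y_0)$, a density
\begin{equation}\label{weight}
f(y)=y^{a-1}L_Y(1/y),\qquad a\in(0,\infty).
\end{equation}
Here $L_D$ and $L_Y$ are slowly varying at infinity. We call a slowly varying
function $L$ \emph{flat} if
\begin{equation}\label{flat}
\sup_{1\le\lambda\le2}\Big|\frac{L(\lambda x)}{L(x)}-1\Big|
=o\big((\log x)^{-1/2}\big),\qquad x\to\infty .
\end{equation}
For example, $c(\log x)^r(1+o((\log x)^{-1/2}))$ is flat. Flatness is used only
to simplify the centering in the CLT.

We write $i\leftrightarrow j$ if $i$ and $j$ are connected. In that case the
path of least weight between them, the \emph{geodesic}, is a.s.\ unique. Its
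weight is $W_n(i,j)$ and its number of edges is $H_n(i,j)$. Both are infinite if
there is no path. Put $W_n=W_n(1,2)$ and $H_n=H_n(1,2)$.

Let $\theta=\tau-2$, $\mu=\EE[D]$ and $u_n=\inf\{x:\PP(D>x)\le1/n\}$, so that
$u_n=n^{1/(\tau-1)+o(1)}$. The forward degree $B$ has law
$\PP(B=b)=(b+1)\PP(D=b+1)/\mu$. By Karamata's theorem \cite{BGT}, $\PP(B>x)$ is
regularly varying with index $-\theta$, and
\begin{equation}\label{karamata}
\PP(B>u_n)\asymp u_n/n,\qquad \EE[(B+1)\wedge u_n]\asymp u_n^2/n .
\end{equation}
By the stable limit theorem \cite[Section XVII.5]{Feller},
\begin{equation}\label{stable}
u_n^{-1}\sum_{i\le n}(D_i-\mu)\quad\text{and}\quad
u_n^{-2}\sum_{i\le n}D_i^2\quad\text{are tight.}
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

Let $\cT$ be the ordered Galton--Watson tree in which the root has offspring law
$D$ and all other vertices have offspring law $B$, with i.i.d.\ edge weights of
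law $F$. For a vertex $v$, let $|v|$ be its generation, $B_v$ its number of
children, $Y_v$ the weight of the edge to its parent, and $d(v)$ its weighted
distance from the root. Let $V^k(v)$ be the least weight of a descending path
with $k$ edges from $v$, where $\min\varnothing=\infty$. The \emph{explosion
time} of $v$ is $V(v)=\lim_kV^k(v)$. It satisfies
\begin{equation}\label{recursion}
V(v)=\min\{Y_w+V(w): w\text{ is a child of }v\}.
\end{equation}
Since $F$ is continuous, a finite minimum is a.s.\ attained only once. Let $v_0$
be the root and $V_0=V(v_0)$. If $V_0<\infty$, following the minimizers gives
the \emph{optimal ray} $v_0,v_1,\dots$. We put
\[
V_j=V(v_j),\qquad N(t)=\min\{j:V_j\le t\}.
\]
Since $V_0-V_j=d(v_j)\ge V^j(v_0)\to V_0$, we have $V_j\downarrow0$. We shall
see that $V_0<\infty$ a.s.\ when $\cT$ is infinite.

\section{Results}

\subsection{The central limit theorem}

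Let $\psi=\Gamma'/\Gamma$ be the digamma function, and define
\[
\beta=\frac{a(\tau-2)}{3-\tau},\qquad m=\psi(a+\beta)-\psi(\beta),\qquad
\sigma^2=\psi'(\beta)-\psi'(a+\beta).
\]
Then $m$ and $\sigma^2$ are the mean and variance of a variable $\xi$ for which
$\e^{-\xi}$ is $\mathrm{Beta}(\beta,a)$ distributed. With $\Be$ the Beta
function, the density of $\xi$ is
\[
p(y)=\e^{-\beta y}(1-\e^{-y})^{a-1}/\Be(\beta,a),\qquad y>0 .
\]
The constants in the CLT are
\begin{equation}\label{constants}
\alpha=\frac{2(3-\tau)}{a(\tau-1)m},\qquad
\tilde\alpha=\alpha\,\frac{\sigma^2}{m^2}.
\end{equation}

\begin{theorem}[Joint asymptotics of hopcount and weight]\label{main}
Assume \eqref{degree} and \eqref{weight}. There is a deterministic sequence
$b_n\sim\alpha\log n$ such that, conditionally on $1\leftrightarrow2$,
\[
\Big(\frac{H_n-b_n}{\sqrt{\tilde\alpha\log n}},\,W_n\Big)\convd
\big(Z,\,V^{(1)}+V^{(2)}\big).
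\]
Here $Z,V^{(1)},V^{(2)}$ are independent, $Z$ is standard normal, and each
$V^{(i)}$ has the law of $V_0$ given $V_0<\infty$. Moreover:
\begin{itemize}
\item[(a)] if $L_D$ and $L_Y$ are flat, then we may take $b_n=\alpha\log n$;
\item[(b)] if $f(y)=c+o(|\log y|^{-1/2})$ as $y\downarrow0$, with $c>0$, then for
every $L_D$ we may take $b_n=2\log(n/u_n)$;
\item[(c)] $\tilde\alpha>\alpha$ for $a<1$ and $\tilde\alpha<\alpha$ for $a>1$,
while $\tilde\alpha=\alpha=2(\tau-2)/(\tau-1)$ for $a=1$.
\end{itemize}
\end{theorem}

\subsection{Two refinements}

The normal law is already visible in a single realization of the weighted graph.

\begin{theorem}[Quenched CLT]\label{quenched}
In the setting of Theorem \ref{main}, in probability,
\[
\sup_{x\in\mathbb R}\bigg|
\frac{\#\{i<j: H_n(i,j)\le b_n+x\sqrt{\tilde\alpha\log n}\}}
{\#\{i<j:i\leftrightarrow j\}}-\PP(Z\le x)\bigg|\longrightarrow0 .
\]
\end{theorem}

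Both theorems rest on a description of the hopcount up to a tight error.

\begin{theorem}[Reduction to independent trees]\label{reduction}
Assume \eqref{degree} and \eqref{weight}. There is a deterministic sequence
$t_n=n^{-(3-\tau)/(a(\tau-1))+o(1)}$ with the following property. For each
$\delta>0$ there is a $C$ such that, for large $n$, the weighted CM can be
coupled to independent copies $\cT^{(1)},\dots,\cT^{(4)}$ of $\cT$ so that, with
probability at least $1-\delta$, for all $1\le i<j\le4$:
\begin{itemize}
\item[(a)] $i\leftrightarrow j$ if and only if $\cT^{(i)}$ and $\cT^{(j)}$ are
both infinite;
\item[(b)] in that case,
\[
\big|H_n(i,j)-N^{(i)}(t_n)-N^{(j)}(t_n)\big|\le C,\qquad
\big|W_n(i,j)-V_0^{(i)}-V_0^{(j)}\big|\le Ct_n .
\]
\end{itemize}
\end{theorem}

\subsection{Discussion and related literature}

\paragraph{Exponential weights.}
Theorem 3.2 of \cite{BHH10} gives the two marginal limits in Theorem \ref{main}
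for exponential weights, when $D\ge2$ and $L_D$ is bounded away from $0$ and
$\infty$. (Regular variation is a standing assumption there, and we use it in an
essential way.) Theorem \ref{main}(b) contains this case. It also contains the
centering for general $L_D$ indicated in \cite[Section 4.5]{BHH10}.

\paragraph{Three conjectures.}
It is conjectured in \cite[Section 3.3]{BHH10} that the CLT holds for the
weights $E^s$, with $E$ exponential, and that the constants in the mean and the
variance differ when $s\ne1$. For $s>0$ these weights satisfy \eqref{weight}
with $a=1/s$ and flat $L_Y$. So Theorem \ref{main} proves the conjecture for
$\tau\in(2,3)$. For example, when $\tau=5/2$,
\[
(\alpha,\tilde\alpha)=\Big(\frac25,\frac{26}{125}\Big),\quad
\Big(\frac23,\frac23\Big),\quad
\Big(\frac2{3\log2},\frac{\pi^2}{18(\log2)^3}\Big)
\qquad\text{for } s=\tfrac12,\ 1,\ 2 .
\]
The same section conjectures that the condition $D\ge2$ can be dropped, and that
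the CLT holds conditionally on the graph. Theorems \ref{main} and \ref{quenched}
confirm both for $\tau\in(2,3)$.

\paragraph{General weights and infinite variance degrees.}
The closest later work is by Baroni, van der Hofstad and Komj\'athy
\cite{BHK17}. For power-law degrees with $D\ge2$, they prove the limit law of
$W_n$ for all explosive weights, and they ask how $H_n$ behaves in that setting.
For weights $1+X$ with $\inf\operatorname{supp}X=0$, the hopcount is of order
$\log\log n$ \cite{BHK17,BHK19}. Adriaans and Komj\'athy \cite{AK18} find the
first order of $W_n$ for nonexplosive weights.

\paragraph{Explosive branching processes.}
The fixed point equation \eqref{fixed} below, and the comparison of its maximal
solution with subsolutions, are classical; see Grey \cite{Grey} and Komj\'athy
\cite{Kom16}. The behavior of the explosion time near zero is among the
questions raised in \cite{Kom16}. Proposition \ref{small} determines it in our
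setting.

\paragraph{The complete graph.}
For the weights $E^s$, the pair $(\alpha,\tilde\alpha)$ tends to $(s,s^2)$ as
$\tau\uparrow3$. These are the constants found on the complete graph by Bhamidi
and van der Hofstad \cite{BH12}.

\paragraph{The assumptions.}
The $o$ in \eqref{flat} cannot be replaced by $O$. Indeed, take exponential
weights and $\PP(D>k)=k^{1-\tau}\e^{\sqrt{\log k}}$ for large $k$. Then the
centering in Theorem \ref{main}(b) differs from $\alpha\log n$ by a term of order
$\sqrt{\log n}$. We do not treat $\tau\in\{2,3\}$, or explosive weights that
violate \eqref{weight}. The proof uses multiple edges, so it does not cover the
erased CM.

\section{Overview of the proof and organization of the paper}

As in \cite{BHH10}, we let flows start at the endpoints and compare them with
flows on trees. We stop a flow when it reaches a vertex of degree of order
$u_n$, and we count its hops by means of the Markov chain $(V_j)$. A second stage
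of the flow shows that the geodesic cannot bypass the route found in the first
stage. This section states five propositions and deduces the theorems from them.
The propositions are proved in Sections \ref{sec:small}--\ref{sec:hubs}.

To handle both cases at once, we put $\eta(t)=|\log t|^{-1/2}$ when $L_D$ and
$L_Y$ are assumed flat, and $\eta(t)=1$ otherwise. Note that $\eta$ is
nondecreasing on $(0,1)$.

\subsection{The optimal ray in the tree}

Let $V$ be the explosion time of a non-root vertex, taken independent of $Y$.
Put
\[
G(t)=\PP(V\le t),\qquad K(t)=\PP(Y+V\le t),\qquad \phi(x)=1-\EE[(1-x)^B].
\]
For a function $\omega$ with values in $[0,1]$, write
$(F*\omega)(t)=\int_0^t\omega(t-y)F(dy)$ and $\Phi\omega=\phi(F*\omega)$. Since
$\Phi^k1$ is the distribution function of $V^k$,
\begin{equation}\label{fixed}
K=F*G,\qquad G=\phi(K),\qquad G=\lim_{k\to\infty}\Phi^k1 .
\end{equation}
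In particular, $K$ and $G$ are continuous and vanish at zero.

Let $\Delta_j\in(0,\infty]$ be the difference between the two smallest terms in
\eqref{recursion} at $v=v_j$, with $\Delta_j=\infty$ if there is only one term.
At a vertex with $b$ children, the probability that one term lies in $dt$ and
all others exceed $t+s$ is $b(1-K(t+s))^{b-1}K(dt)$. Given this event, the
minimizing edge and the subtree below it are conditioned only on $Y+V=t$. Given
also the value of $V$, the subtree is conditioned only on that value.

By induction, on $\{V_0<\infty\}$ the sequence $(V_j)$ is a Markov chain with
kernel $\PP(V\in\cdot\mid Y+V=t)$. Moreover, for $j\ge1$ and $s\ge0$,
\begin{equation}\label{spine}
\PP(B_{v_j}=b,\ \Delta_j>s\mid V_0,\dots,V_j)
=\frac{\PP(B=b)\,b\,(1-K(V_j+s))^{b-1}}{\phi'(K(V_j))}.
\end{equation}
Put $X_j=-\log V_j$ and $\bar p(y)=y^{a/2-1}\e^{-\beta y/4}$. Note that
$p\le C\bar p$.

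\begin{proposition}[The explosion time near zero]\label{small}
\leavevmode
\begin{itemize}
\item[(a)] Near zero, $G$ and $K$ are positive and have densities $G'$ and $K'$
with $tG'(t)/G(t)\to\beta$ and $tK'(t)/K(t)\to a+\beta$. The function $\phi'$ is
regularly varying at zero with index $\theta-1$.
\item[(b)] For large $x$, the law of $X_{j+1}-X_j$ given $X_j=x$ has a density
$p_x$, and
\begin{equation}\label{kernel}
\sup_{y>0}|p_x(y)-p(y)|/\bar p(y)=o(\eta(\e^{-x})),\qquad x\to\infty .
\end{equation}
\item[(c)] Define $t_n$, for large $n$, by $K(t_n)=1/u_n$. Then
$G(t_n)\asymp u_n/n$, $F(t_n)\asymp n/u_n^2$, and
\[
\log\frac1{t_n}=\Big(\frac{3-\tau}{a(\tau-1)}+o(\eta(1/n))\Big)\log n .
\]
\end{itemize}
\end{proposition}

By \eqref{recursion}, $\PP(V=\infty)$ is a fixed point of the generating function
of $B$. By part (a) it is less than one, so it is the extinction probability.
Hence, a.s., $V_0<\infty$ if and only if $\cT$ is infinite.

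\begin{proposition}[CLT along the optimal ray]\label{rayclt}
There is a function $b(t)=(m^{-1}+o(\eta(t)))\log(1/t)$ such that, conditionally
on $V_0<\infty$ and as $t\downarrow0$,
\[
\Big(\frac{N(t)-b(t)}{\sqrt{\sigma^2m^{-3}\log(1/t)}},\,V_0\Big)\convd(Z,V_0),
\]
with $Z$ standard normal and independent of $V_0$. Under the hypothesis of
Theorem \ref{main}(b), also $b(t)=-\log G(t)+o(\sqrt{\log(1/t)})$.
\end{proposition}

\subsection{A flow in two stages}

We regard each edge as a segment whose length is its weight. Fix $\eps\in(0,1)$
and $M\ge1$. In a rooted, ordered, weighted tree, a \emph{hub} is a non-root
vertex with more than $\eps u_n$ children.

\begin{construction}[Two-stage flow]\label{flow}
\leavevmode
\begin{enumerate}
\item Fluid spreads from the root at unit speed until it first reaches a hub
$w$, at time $R$.
\item Let $z$ be the first vertex on the path from the root to $w$ that lies
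within distance $Mt_n$ of $w$. At time $R$ the fluid is frozen on all edges of
the subtree rooted at $z$. Elsewhere it continues until it reaches another hub
$w'$, at time $R'$. Then it stops everywhere.
\end{enumerate}
If the fluid runs out of edges in stage 1 or in stage 2, the construction ends
with $R=\infty$ or $R'=\infty$, respectively. The points reached by the fluid
are called \emph{wet}. The construction \emph{fails} if two vertices are reached
simultaneously, or if it does not end after finitely many vertices.
\end{construction}

In $\cT$, the offspring numbers of the successive wet non-root vertices are
i.i.d.\ copies of $B$. So each stage wets at most a geometric number of
vertices, and a.s.\ there is no failure.

The \emph{pattern} of the flow is the finite ordered tree of wet vertices,
together with their offspring numbers and the weights of the edges between them.
It determines $R$, $R'$ and $z$. A \emph{boundary edge} joins a wet vertex $v$ to
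a dry child. The pattern $\pi$ also determines the set $\partial\pi$ of boundary
edges, and the wet length $s_e$ of each $e\in\partial\pi$. This length is
$R-d(v)$ if $v$ is in the subtree rooted at $z$, and $R'-d(v)$ otherwise.
Induction over the arrival times gives the following for any possible pattern
$\pi$:
\begin{equation}\label{criterion}
\text{a tree has pattern $\pi$ iff it contains $\pi$ and each
$e\in\partial\pi$ has weight greater than $s_e$.}
\end{equation}

\begin{proposition}[The flow follows the optimal ray]\label{follow}
Fix $\eps,\delta\in(0,1)$. For every sufficiently large $A$ there are
$M,C<\infty$ and $\eps'>0$ such that, for large $n$, the following holds with
probability at least $1-\delta$. Either $\cT$ is finite and $R=\infty$, or $\cT$
is infinite and
\begin{equation}\label{good}
R\le V_0\le R+At_n,\qquad R'\ge R+At_n,\qquad
\big||z|-N(t_n)\big|\le C,\qquad B_z>\eps'u_n .
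\end{equation}
\end{proposition}

\subsection{Coupling the flows on the CM to flows on trees}

Let $\hat\cT^{(i)}$ be the universal cover of the weighted CM, rooted at $i$. Its
root has one child for each half-edge of $i$. Any other vertex has one child for
each half-edge of the corresponding vertex of the CM, except the half-edge of
arrival. Children are ordered by the labels of the half-edges, and weights are
inherited. The cover projects onto the component of $i$, and each self-avoiding
path from $i$ lifts to a descending path from the root. We run Construction
\ref{flow} on $\hat\cT^{(1)},\dots,\hat\cT^{(4)}$.

\begin{proposition}[Coupling up to the hubs]\label{coupling}
For each $\delta>0$ there is an $\eps\in(0,1)$ such that, for every $M$ and all
large $n$, the weighted CM can be coupled to independent copies
$\cT^{(1)},\dots,\cT^{(4)}$ of $\cT$ so that, with probability at least
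$1-\delta$:
\begin{itemize}
\item[(a)] $\hat\cT^{(i)}$ and $\cT^{(i)}$ have the same pattern for each $i$;
\item[(b)] the projection to the CM is injective on the disjoint union of the
four sets of wet points, including interior points of edges.
\end{itemize}
\end{proposition}

\subsection{Connecting the hubs}

\begin{proposition}[Geodesics between hubs]\label{hubs}
Fix $\eps>0$ and let $\mathcal H_\eps=\{i:D_i>\eps u_n\}$. With
$\max\varnothing=0$, the sequences
\[
\max_{i,j\in\mathcal H_\eps}W_n(i,j)/t_n\qquad\text{and}\qquad
\max_{i,j\in\mathcal H_\eps}H_n(i,j)
\]
are bounded in probability.
\end{proposition}

\subsection{The completion of the proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Fix $\delta>0$ and take $\eps$ from Proposition \ref{coupling}. Take $A$ so large
that Proposition \ref{follow} applies and that, with probability at least
$1-\delta$, all weighted distances between vertices of $\mathcal H_\eps$ are at
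most $At_n$. Take $M,C,\eps'$ from Proposition \ref{follow}. Increase $C$ so
that, with probability at least $1-\delta$, all hopcounts between vertices of
$\mathcal H_{\eps'}$ are at most $C$. We work on the intersection of these two
events, the coupling event, and the events of Proposition \ref{follow} for the
four trees. It has probability at least $1-7\delta$. We identify wet points with
their projections, and consider the pair $1,2$.

If $\cT^{(1)}$ is finite, then $R_1=\infty$, so the first flow wets the whole
component of $1$. By injectivity this component does not contain $2$. The same
holds with $1$ and $2$ exchanged.

Suppose that both trees are infinite. Passing through the hubs $w_1$ and $w_2$
gives the upper bound in
\begin{equation}\label{sandwich}
R_1+R_2<W_n\le R_1+R_2+At_n .
\end{equation}
If the lower bound failed, some point of the geodesic would be wet in both
flows, against injectivity. Together with \eqref{good}, this gives
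$|W_n-V_0^{(1)}-V_0^{(2)}|\le2At_n$.

Let $x$ be the point of the geodesic at distance $R_2$ from vertex $2$. It is wet
in the second flow. Its distance from vertex $1$ is at most
$R_1+At_n\le R_1'$. If the geodesic avoided $z_1$, its lift to $\hat\cT^{(1)}$
would avoid the frozen subtree, and $x$ would be wet in the first flow too.
Hence the geodesic passes through $z_1$, and likewise through $z_2$. It visits
them in this order, by \eqref{sandwich} and $W_n(i,z_i)\le R_i$.

The part of the geodesic from $i$ to $z_i$ has weight at most $R_i$, so its lift
is wet. By injectivity the lift ends at the vertex $z_i$ of the pattern.
Therefore
\[
H_n=|z_1|+H_n(z_1,z_2)+|z_2| .
\]
By \eqref{good} we have $z_1,z_2\in\mathcal H_{\eps'}$, and so
$|H_n-N^{(1)}(t_n)-N^{(2)}(t_n)|\le3C$. The order of $t_n$ is given by
Proposition \ref{small}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $b_n=2b(t_n)$. The probability $\zeta=\PP(V_0<\infty)$ is positive, and
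$\delta$ in Theorem \ref{reduction} is arbitrary. So the joint limit follows from
that theorem and Proposition \ref{rayclt}. Proposition \ref{small}(c) gives the
constants \eqref{constants}, as well as parts (a) and (b).

For part (c), if $a=1$ then $\xi$ is exponential, so $m=\sigma=1/\beta$. In
general,
\[
\frac{\PP(\xi>y)}{p(y)}=\int_0^\infty\e^{-\beta s}
\Big(1+\frac{1-\e^{-s}}{\e^y-1}\Big)^{a-1}ds .
\]
For $a>1$ the hazard rate of $\xi$ is thus strictly increasing, so
$\PP(\xi>y+s)<\PP(\xi>y)\PP(\xi>s)$ for $y,s>0$. Integrating over $y$ and $s$
gives $\EE[\xi^2]/2<m^2$, that is, $\sigma^2<m^2$. For $a<1$ the inequalities
are reversed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quenched}]
Fix $x\in(-\infty,\infty]$. Let $I_{ij}$ be the indicator that
$i\leftrightarrow j$ and $H_n(i,j)\le b_n+x\sqrt{\tilde\alpha\log n}$. By
Theorem \ref{reduction} and Proposition \ref{rayclt}, $\EE[I_{12}]$ tends to
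$\zeta^2\PP(Z\le x)$ and $\EE[I_{12}I_{34}]$ tends to the square of this number.
The vertices $1,\dots,n-1$ are exchangeable. By Chebyshev's inequality, the
average of the $I_{ij}$ tends to $\zeta^2\PP(Z\le x)$ in probability. Now divide
by the case $x=\infty$. Uniformity in $x$ follows from monotonicity and the
continuity of the limit.
\end{proof}

\section{Proof of Proposition \ref{small}}\label{sec:small}

In this section $t\downarrow0$, and $o(\eta)$ means $o(\eta(t))$. For a positive
measurable function $\omega$, write $\omega\in\cR_\rho$ if
$\omega(\lambda t)/\omega(t)=\lambda^\rho(1+o(\eta))$ uniformly in
$\lambda\in[1/2,1]$. Iterating, and using that $\eta$ is monotone, we get
\begin{equation}\label{potterlog}
\Big|\log\frac{\omega(\lambda t)}{\lambda^\rho\omega(t)}\Big|
\le o(\eta)(1+|\log\lambda|)\quad\text{uniformly in }\lambda\in(0,1].
\end{equation}
Since $|\e^s-1|\le|s|\e^{|s|}$, it follows that, for each $c>0$,
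\begin{equation}\label{potter}
\omega(\lambda t)/\omega(t)=\lambda^\rho+o(\eta)\lambda^{\rho-c}
\quad\text{uniformly in }\lambda\in(0,1].
\end{equation}
We use three elementary facts.
\begin{itemize}
\item[(i)] If $\omega$ is locally absolutely continuous and
$t\omega'(t)/\omega(t)=\rho+o(\eta)$, then $\omega\in\cR_\rho$.
\item[(ii)] If $\omega\in\cR_{\rho-1}$ with $\rho>0$, then
$t\omega(t)/\int_0^t\omega=\rho+o(\eta)$, by \eqref{potter}.
\item[(iii)] If $\omega\in\cR_\rho$, then
$\log\omega(t)=(\rho+o(\eta))\log t$, by summing over dyadic scales.
\end{itemize}
The uniform convergence theorem for slowly varying functions \cite{BGT}, or
\eqref{flat} in the flat case, shows that $f\in\cR_{a-1}$ and that
$t\mapsto\PP(D>1/t)$ is in $\cR_{1+\theta}$. In particular,
$tf(t)/F(t)=a+o(\eta)$.

\subsection{The generating function}

Put $y=-\log(1-t)=t(1+O(t))$. Then
\begin{gather*}
\mu\phi'(t)=\EE[D(D-1)(1-t)^{D-2}]=(1+O(t))\EE[D^2\e^{-yD}]+O(1),\\
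\EE[D^2\e^{-yD}]=y^{-2}\int_0^\infty(2s-s^2)\e^{-s}\,\PP(D>s/y)\,ds .
\end{gather*}
The range $s\le\sqrt y$ contributes at most $y^{-(1-\theta)/2+o(1)}$ to the last
expression. This is smaller by a power of $y$ than
$y^{-2}\PP(D>1/y)=y^{-(1-\theta)+o(1)}$. For $s\ge\sqrt y$, we use
\eqref{potterlog} and $\eta(\sqrt y)\le2\eta(y)$. With $c=(1-\theta)/2$ they
give, uniformly in this range,
\[
\frac{\PP(D>s/y)}{\PP(D>1/y)}=s^{-1-\theta}\big(1+o(\eta)(s^c+s^{-c})\big).
\]
Since $\int_0^\infty(2s-s^2)\e^{-s}s^{-1-\theta}ds=(1+\theta)\Gamma(1-\theta)$,
we obtain
\[
\phi'(t)=\mu^{-1}(1+\theta)\Gamma(1-\theta)\,t^{-2}\PP(D>1/t)(1+o(\eta)).
\]
Thus $\phi'\in\cR_{\theta-1}$, and by (ii),
\begin{equation}\label{phi}
t\phi'(t)/\phi(t)=\theta+o(\eta),\qquad \phi(t)\asymp t^{-1}\PP(D>1/t).
\end{equation}

\subsection{The distribution function}

We first construct an approximate fixed point of $\Phi$. Let
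$\kappa=a\Be(\beta+1,a)$. Near zero, $x/\phi(x)$ increases strictly from $0$. So
we may define $\chi$ and $\gamma$ near zero by
\[
\chi(t)/\phi(\chi(t))=\kappa F(t),\qquad \gamma(t)=\phi(\chi(t)).
\]
Since $\log\chi(t)\asymp\log t$, we have $\eta(\chi(t))\asymp\eta(t)$.
Logarithmic differentiation and \eqref{phi} give
\[
t\gamma'(t)/\gamma(t)=a\theta/(1-\theta)+o(\eta)=\beta+o(\eta).
\]
Hence $\gamma\in\cR_\beta$. By \eqref{potter},
\[
(F*\gamma)(t)=tf(t)\gamma(t)
\Big(\int_0^1(1-\lambda)^{a-1}\lambda^\beta d\lambda+o(\eta)\Big)
=\kappa F(t)\gamma(t)(1+o(\eta))=\chi(t)(1+o(\eta)).
\]
Therefore $\Phi\gamma=\gamma(1+o(\eta))$.

We next show that $G\asymp\gamma$. We have $\Phi(\gamma/2)\sim2^{-\theta}\gamma$,
so $\gamma/2\le\Phi(\gamma/2)$ and $\gamma/2\le1$ on some interval $(0,t_0]$. The
map $\Phi$ is monotone, and $\Phi\omega(t)$ depends only on the values of
$\omega$ on $(0,t]$. By induction, $\gamma/2\le\Phi^k1$ on $(0,t_0]$, and so
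$G\ge\gamma/2$ there. In the other direction, $K\le FG=F\phi(K)$ gives
$K/\phi(K)\le\kappa^{-1}\chi/\phi(\chi)$. As $x/\phi(x)$ is increasing and
regularly varying with index $1-\theta>0$, this implies $K\le C\chi$, and hence
$G\le C\gamma$.

Thus $E(t)=\sup_{s\le t}|\log(G(s)/\gamma(s))|$ is finite for small $t$. For
$s\le t$ we have $|\log(K(s)/(F*\gamma)(s))|\le E(t)$. Fix
$\theta'\in(\theta,1)$. By \eqref{phi}, for small $t$ and $s\le t$,
\[
|\log(G(s)/\Phi\gamma(s))|\le\theta'E(t).
\]
So $E(t)\le\theta'E(t)+o(\eta)$, which means that $E(t)=o(\eta)$. We conclude
that
\begin{equation}\label{GK}
G\in\cR_\beta,\qquad K=\kappa FG(1+o(\eta))\in\cR_{a+\beta}.
\end{equation}

Part (c) now follows. Indeed, $G(t_n)=\phi(1/u_n)\asymp u_n/n$ by \eqref{phi},
and then $F(t_n)\asymp n/u_n^2$ by \eqref{GK}. For the last claim, apply (iii) to
$K$ and to $\PP(D>1/t)$, and note that $a+\beta=a/(3-\tau)$.

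\subsection{The density}

Near zero, $K$ has the density $K'(t)=\int_0^tf(t-s)G(ds)$, and so $G$ has the
density $G'(t)=\phi'(K(t))K'(t)$. We take these formulas as pointwise
definitions, with values in $[0,\infty]$. Write $t=\e^{-x}$ and
$r(x)=tG'(t)/G(t)$. The substitution $s=t\e^{-y}$ gives
\begin{equation}\label{harmonic}
r(x)=\int_0^\infty q_x(y)r(x+y)\,dy,\qquad
q_x(y)=\phi'(K(t))\,tf(t(1-\e^{-y}))\frac{G(t\e^{-y})}{G(t)} .
\end{equation}
By \eqref{phi} and \eqref{GK},
$\phi'(K(t))tf(t)=(\theta a/\kappa)(1+o(\eta))$. Since
$\theta=\beta/(a+\beta)$, we have $\theta a/\kappa=1/\Be(\beta,a)$. Applying
\eqref{potter} to $f$ and $G$, we get
\begin{equation}\label{qbound}
|q_x(y)-p(y)|\le o(\eta)(1-\e^{-y})^{a/2-1}\e^{-\beta y/2}\le o(\eta)\bar p(y).
\end{equation}
Also, by \eqref{potterlog} and uniformly in $y>0$,
\begin{equation}\label{average}
\int_0^yr(x+s)\,ds=\log\frac{G(t)}{G(t\e^{-y})}=\beta y+o(\eta)(1+y).
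\end{equation}

We turn this averaged estimate into a pointwise one. Fix an integer $k>2/a$. The
$k$-fold convolution of $\bar p$ is
$\bar p^{*k}(y)=Cy^{ka/2-1}\e^{-\beta y/4}\le C\e^{-\beta y/8}$. Iterating
\eqref{harmonic} $k$ times and using \eqref{average}, we find for large $x$ that
\[
r(x)\le C\int_0^\infty\e^{-\beta y/8}r(x+y)\,dy\le C .
\]
With this bound, \eqref{harmonic} and \eqref{qbound} give
$r(x)=\int_0^\infty p(y)r(x+y)dy+o(\eta)$. After $k$ iterations,
\begin{equation}\label{smooth}
r(x)-\beta=\int_0^\infty p^{*k}(y)(r(x+y)-\beta)\,dy+o(\eta).
\end{equation}
The Fourier transform of $\e^{\beta y/2}p(y)$ is
$\Be(\beta/2-\mathrm is,a)/\Be(\beta,a)$, which is $O(|s|^{-a})$ by Stirling's
formula. As $ka>2$, Fourier inversion shows that $\e^{\beta y/2}p^{*k}(y)$ is
bounded and has a bounded continuous derivative. So $p^{*k}$ and its derivative
are $O(\e^{-\beta y/2})$. Integrating by parts in \eqref{smooth} and using
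\eqref{average}, we obtain $r(x)=\beta+o(\eta)$.

By \eqref{phi}, also $tK'(t)/K(t)\to\beta/\theta=a+\beta$. This proves part (a).
Given $V_j=t$, the variable $V_{j+1}$ has density $f(t-s)G'(s)/K'(t)$ on $(0,t)$.
Hence $p_x(y)=q_x(y)r(x+y)/r(x)$, and part (b) follows from \eqref{qbound}. \qed

\section{Proof of Proposition \ref{rayclt}}

The increments of $(X_j)$ converge in law, but the errors in \eqref{kernel} need
not be summable. We therefore use the standard martingale associated with a mean
hitting time. Write $\PP_x$ for the law of the chain started at $x$, and put
\[
T_\ell=\min\{j:X_j\ge\ell\}=N(\e^{-\ell}),\qquad h_\ell(x)=\EE_x[T_\ell].
\]

\subsection{The mean hitting time}

Choose $x_0$ so that, from every $x\ge x_0$, we have $p_x\le C\bar p$ and the
next step exceeds $1$ with probability at least $c$. The chain is increasing.
So, for any starting point and any interval $I\subset[x_0,\infty)$,
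\begin{equation}\label{green}
\EE[\#\{j:X_j\in I\}]\le C(1+|I|).
\end{equation}
Summing over the unit interval from which the level $\ell$ is crossed, we get
\begin{equation}\label{overshoot}
\PP_x(X_{T_\ell}-\ell>s)\le C\sum_{i\ge0}\e^{-c(i+s)}\le C\e^{-cs},
\qquad x_0\le x\le\ell .
\end{equation}
Choose $s_0$ for which this bound is at most $1/2$. Then increase $x_0$ so that
$p_x\ge c$ on $[1,s_0+2]$ for all $x\ge x_0$.

Let $m(x)=\int yp_x(y)dy$, so that $m(x)=m+o(\eta(\e^{-x}))$. For fixed
$x\ge x_0$,
\begin{equation}\label{wald}
\EE_x[X_{T_\ell}]-x=\EE_x\Big[\sum_{j<T_\ell}m(X_j)\Big].
\end{equation}
The left side is $\ell+O(1)$ by \eqref{overshoot}. Applying \eqref{green} to unit
intervals on the right side gives
\begin{equation}\label{mean}
h_\ell(x)=\big(m^{-1}+o(\eta(\e^{-\ell}))\big)\ell .
\end{equation}
We define $b(\e^{-\ell})=h_\ell(x_0)$.

Assume for a moment the hypothesis of Theorem \ref{main}(b). Given $V_j=t$, the
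law of $V_{j+1}$ is then $(1+o(|\log t|^{-1/2}))G(ds)/G(t)$, uniformly in
$s\in(0,t)$. Under $G(ds)/G(t)$, the variable $\log(G(t)/G(s))$ is exponential
with mean one. So $-\log G(V_j)$ has conditional mean increments
$1+o(X_j^{-1/2})$. Its overshoot at time $T_\ell$ has bounded mean, by
\eqref{overshoot} and Proposition \ref{small}(a). The argument of \eqref{wald}
now gives $b(t)=-\log G(t)+o(\sqrt{\log(1/t)})$.

\begin{lemma}[Increments of the mean hitting time]\label{increments}
\leavevmode
\begin{itemize}
\item[(a)] $|h_\ell(x)-h_\ell(x')|\le C(1+|x-x'|)$ for all $\ell$ and all
$x,x'\ge x_0$.
\item[(b)] For fixed $y>0$, $h_\ell(x)-h_\ell(x+y)\to y/m$ as
$x\wedge(\ell-x)\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $x\le x'$. Start one chain at $x$ and one at $x'$, and stop each at its
time $T_{x'}+1$. By \eqref{green}, both stopping times have mean at most
$C_1(1+x'-x)$, for a constant $C_1$. By \eqref{overshoot}, both stopped positions
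exceed $x'$ by an amount of bounded mean. By the choice of $s_0$ and $x_0$, both
of their laws dominate a fixed multiple of Lebesgue measure on
$[x'+s_0+1,x'+s_0+2]$. So the stopped positions can be coupled to agree with
probability at least some constant $c_1>0$. Put
\[
\Theta=\sup_{x,x'\ge x_0}\big(|h_\ell(x)-h_\ell(x')|-2C_1|x-x'|\big).
\]
This is nonnegative, and it is finite because $h_\ell$ is bounded on
$[x_0,\infty)$. For any stopping time $T$, the strong Markov property gives
$|h_\ell(x)-\EE_x[h_\ell(X_T)]|\le\EE_x[T]$. Therefore
\[
|h_\ell(x)-h_\ell(x')|\le2C_1(1+x'-x)+C+(1-c_1)\Theta .
\]
Hence $\Theta\le(2C_1+C)/c_1$, uniformly in $\ell$.

(b) Consider the random walk from $0$ with steps distributed as $\xi$. Let $U(s)$
be its mean number of steps to pass the level $s$, and let $O_s$ be its
overshoot. Fix $s>y$ and put $\tilde h(v)=h_\ell(x+s+v)-h_\ell(x+s)$. By (a),
$|\tilde h(v)|\le C(1+v)$ for $v\ge0$.

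Start the chain at $x$ or at $x+y$, and stop it at $T_{x+s}$. By \eqref{kernel},
its steps can be coupled to those of the walk with probability tending to one as
$x\to\infty$. The number of steps and the overshoot have exponential tails,
uniformly in $x$. So, for $\ell\ge x+s$, the strong Markov property gives
\[
h_\ell(x)-h_\ell(x+y)=U(s)-U(s-y)+\EE[\tilde h(O_s)]-\EE[\tilde h(O_{s-y})]+o(1).
\]
Now let $s\to\infty$. For positive steps with a density and finite mean $m$, the
renewal theorem states that $U(s)-U(s-y)\to y/m$ and that $O_s$ converges in
total variation \cite[Chapters V and VI]{Asm}. The variables $O_s$ also satisfy
the bound \eqref{overshoot}. So the difference of the two expectations tends to
zero, uniformly over all functions with $|\tilde h(v)|\le C(1+v)$.
\end{proof}

\subsection{The fluctuations}

Fix $x\ge x_0$. Under $\PP_x$, the variables
\[
Q_j=\mathbf 1_{\{j<T_\ell\}}\big(1+h_\ell(X_{j+1})-h_\ell(X_j)\big),\qquad j\ge0,
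\]
are martingale differences with sum $T_\ell-h_\ell(x)$. By Lemma
\ref{increments}(a), their conditional fourth moments are at most
$C\mathbf 1_{\{j<T_\ell\}}$. Thus $T_\ell$ has variance $O(\ell)$, and
$T_\ell/\ell\to1/m$ in probability by \eqref{mean}.

When $X_j=x'<\ell$, the conditional variance of $Q_j$ is
\[
\int_0^\infty p_{x'}(y)\big(1+h_\ell(x'+y)-h_\ell(x')\big)^2dy .
\]
This is bounded. By Lemma \ref{increments} and dominated convergence, it tends to
$\EE[(1-\xi/m)^2]=\sigma^2/m^2$ as $x'\wedge(\ell-x')\to\infty$. By
\eqref{green}, the expected number of $j<T_\ell$ with
$X_j\notin[\sqrt\ell,\ell-\sqrt\ell]$ is $O(\sqrt\ell)$.

So the conditional variances of the array $(Q_j/\sqrt\ell)_{j\le2\ell/m}$ have a
sum that tends to $\sigma^2/m^3$ in probability. Its fourth moments have sum
$O(1/\ell)$. These are sufficient conditions for the martingale CLT
\cite[Corollary 3.1]{HH}. Since $\PP_x(T_\ell\le2\ell/m)\to1$, we get
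\[
\frac{T_\ell-h_\ell(x)}{\sqrt{\sigma^2m^{-3}\ell}}\convd Z\qquad\text{under }\PP_x .
\]
By Lemma \ref{increments}(a), we may replace $h_\ell(x)$ by $h_\ell(x_0)$.

On $\{V_0<\infty\}$ the time $T_{x_0}$ is finite. Conditioning on the chain up to
this time shows that the same limit holds conditionally on $V_0$. This gives the
joint convergence. \qed

\section{Proof of Proposition \ref{follow}}

The probability that $\cT$ is finite and contains a hub tends to zero. We may
therefore work on $\{V_0<\infty\}$. We first show that an early departure from
the optimal ray costs much more than $t_n$.

\begin{lemma}[Gaps along the optimal ray]\label{gaps}
For each $A>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}
\PP\big(V_0<\infty,\ \Delta_j\le2At_n\text{ for some }j<N(Mt_n)\big)=0 .
\]
\end{lemma}

\begin{proof}
The function $\phi'$ is decreasing, convex and regularly varying. So, for small
$x$ and all $x'\in(x,1]$,
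\[
\phi'(x)-\phi'(x')\le\frac{x'-x}{x/2}\,\phi'(x/2)\le C\phi'(x)\frac{x'-x}{x}.
\]
By Proposition \ref{small}(a), there is a small $t_0\le\e^{-x_0}$ with
$K(t+s)/K(t)-1\le Cs/t$ for $s\le t\le t_0$. Sum \eqref{spine} over $b$. For
$j\ge1$ and on $\{s\le V_j\le t_0\}$, this gives
\[
\PP(\Delta_j\le s\mid V_0,\dots,V_j)
=1-\frac{\phi'(K(V_j+s))}{\phi'(K(V_j))}\le\frac{Cs}{V_j}.
\]
Take $s=2At_n$ and $M\ge2A$. By \eqref{green}, the indices $j\ge1$ with
$Mt_n<V_j\le t_0$ contribute at most $C\sum_{i\ge0}A/(\e^iM)\le CA/M$ to the
probability. The remaining indices have $j=0$ or $V_j>t_0$. They form a finite
set that does not depend on $n$, and their gaps are a.s.\ positive. So they
contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{follow}]
Only finitely many vertices have $d(v)\le R$, while $d(v_j)<V_0$ for all $j$.
Hence $R<V_0$.

The edges from $w$ and $w'$ to their children have $s_e=0$. By \eqref{criterion},
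the pattern reveals nothing about these edges or about the subtrees below them.
So, given the pattern, each of $V(w)$ and $V(w')$, when defined, exceeds $At_n$
with probability at most
\[
(1-K(At_n))^{\eps u_n}\longrightarrow\exp(-\eps A^{a+\beta}).
\]
Take $A\ge1$ large, and then $M\ge2A$ large as in Lemma \ref{gaps}. Put
$k=N(Mt_n)$. Outside an event of probability $\delta/2$, we have
\[
V(w)\le At_n,\qquad V(w')\le At_n\ \text{ if }R'<\infty,\qquad
\Delta_j>2At_n\ \text{ for all }j<k .
\]

We claim that every vertex $v$ with $V(v)\le At_n$ and $d(v)\le V_0+At_n$ then
lies in the subtree rooted at $v_k$. It is not one of $v_0,\dots,v_{k-1}$,
because these have explosion times greater than $Mt_n$. If the path to $v$ left
the optimal ray at some $v_j$ with $j<k$, we would have
\[
d(v)+V(v)\ge V_0+\Delta_j>V_0+2At_n,
\]
which is impossible. This proves the claim.

The claim applies to $w$. The distance from $v_k$ to $w$ is
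$R-(V_0-V_k)\le V_k\le Mt_n$. Therefore $z=v_j$ for some $j\le k$, and
$V_j\le Mt_n+V(w)\le2Mt_n$. Also $V_0\le R+V(w)\le R+At_n$. If $R'<R+At_n$, the
claim would put $w'$ in the subtree rooted at $v_k$, which is frozen. Hence
$R'\ge R+At_n$.

It remains to prove the last two bounds in \eqref{good}. We have shown that $|z|$
belongs to
\[
J=\{j:N(2Mt_n)\le j\le N(t_n)\}.
\]
By \eqref{green}, $\EE[\#J]\le C(1+\log M)$. Markov's inequality gives the bound
on $\big||z|-N(t_n)\big|$.

The event $\{j\in J\}$ is determined by $V_0,\dots,V_j$, and it implies
$V_j\le2Mt_n$. In particular $\PP(0\in J)\to0$. Put $y=\eps'u_n$, and note that
$(1-1/y)^{b-1}\ge\e^{-1}$ for $1\le b\le y$. By \eqref{spine}, for $j\ge1$ and on
$\{j\in J\}$,
\[
\PP(B_{v_j}\le y\mid V_0,\dots,V_j)
\le\frac{\EE[B\mathbf 1_{\{B\le y\}}]}{\phi'(K(2Mt_n))}
\le\frac{\e\,\phi'(1/y)}{\phi'(K(2Mt_n))}
\longrightarrow\e\big(\eps'(2M)^{a+\beta}\big)^{1-\theta}.
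\]
We sum over $j\in J$ and take $\eps'$ small.
\end{proof}

\section{Proof of Proposition \ref{coupling}}

We compare the probabilities of whole patterns. In this section $\pi$ denotes a
quadruple of patterns, and $\Pi$ is the quadruple obtained from four independent
copies of $\cT$. Let $q$ be the number of non-root vertices of $\pi$, let $S$ be
the sum of the degrees of all its vertices, and let
\[
\Lambda=\sum_{e\in\partial\pi}F(s_e).
\]
For $\delta'\in(0,1)$, call $\pi$ \emph{small} if $q\le\delta'n/u_n$,
$\Lambda\le\delta'n/u_n$ and $S\le u_n$.

\begin{lemma}[Patterns are small]\label{smallpattern}
There is a constant $C$, independent of $\eps$, $\delta'$ and $M$, such that
\[
\limsup_{n\to\infty}\PP(\Pi\text{ is not small})\le C\eps^\theta/\delta'.
\]
\end{lemma}

\begin{proof}
There are at most eight stages, and each ends no later than its first hub. By
\eqref{karamata} and regular variation, for large $n$,
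\[
\EE[q]\le8/\PP(B>\eps u_n)\le C\eps^\theta n/u_n .
\]
By Wald's identity and \eqref{karamata}, the sum of $(B_v+1)\wedge u_n$ over the
wet non-root vertices has mean at most $C\eps^\theta u_n$. The degrees of the
roots are tight. Hence $\PP(S>u_n)\le C\eps^\theta+o(1)$.

Finally, we show that $\EE[\Lambda]\le\EE[q]$. Condition on the unweighted trees,
and fix an edge $e$, with weight $Y_e$. Let $s_e^*\in[0,\infty]$ be the length of
$e$ that would be wet if $Y_e$ were replaced by $\infty$. It is independent of
$Y_e$. Until the fluid reaches the far end of $e$, this replacement has no
effect. So $s_e=s_e^*$ if $e$ is a boundary edge, while the fluid crosses $e$ if
$Y_e<s_e^*$. Therefore
\[
\EE[F(s_e)\mathbf 1_{\{e\in\partial\Pi\}}]\le\EE[F(s_e^*)]
=\PP(Y_e<s_e^*)\le\PP(e\text{ is crossed}).
\]
Summing over $e$ gives $\EE[\Lambda]\le\EE[q]$. Markov's inequality completes the
proof.
\end{proof}

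\begin{proof}[Proof of Proposition \ref{coupling}]
Let $\hat\Pi$ be the quadruple of patterns of the covers, provided that no
construction fails and the projection is injective on the wet points. Otherwise
let $\hat\Pi$ be a cemetery state. It suffices to bound the total variation
distance between $\hat\Pi$ and $\Pi$. Indeed, we can then couple them maximally,
and sample the graph and the trees from their conditional laws.

Let $\pi$ be a possible small pattern, with root degrees $d_1,\dots,d_4$. Write
$b_v$ and $y_v$ for the offspring numbers and edge weights of its non-root
vertices. By \eqref{criterion},
\begin{equation}\label{treelaw}
\PP(\Pi\in d\pi)=\prod_{i=1}^4\PP(D=d_i)\prod_v\PP(B=b_v)F(dy_v)
\prod_{e\in\partial\pi}(1-F(s_e)).
\end{equation}

An \emph{embedding} of $\pi$ assigns distinct labels in $\{5,\dots,n-1\}$ to its
non-root vertices, and selects for each such $v$ one of $b_v+1$ half-edges as the
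half-edge of arrival. With $n'=n-4-q$, there are at least
$(n')^q\prod_v(b_v+1)$ embeddings. An embedding identifies each edge of $\pi$
with a pair of half-edges, and each boundary edge with a single half-edge. For a
given embedding, consider the event that:
\begin{enumerate}
\item the $q+4$ vertices have the prescribed degrees;
\item the $q$ prescribed pairs are edges, with weights in $dy_v$;
\item each edge with exactly one boundary half-edge $e$ has weight greater than
$s_e$, and each edge formed by two boundary half-edges $e,e'$ has weight greater
than $s_e+s_{e'}$.
\end{enumerate}
On this event the covers have pattern $\pi$, by \eqref{criterion}. The labels are
distinct and the wet parts of boundary edges do not meet, so the projection is
injective on the wet points. Thus $\hat\Pi\in d\pi$. The events for different
embeddings are disjoint, since running the flows recovers the embedding.

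Condition 1 has probability $\prod_i\PP(D=d_i)\prod_v\PP(D=b_v+1)$. On it,
$L_n-S-L'\in\{0,1\}$, where $L'$ is a sum of $n'$ independent copies of $D$.
Given all degrees, condition 2 has probability at least
$L_n^{-q}\prod_vF(dy_v)$. Given also the rest of the matching, condition 3 has
probability at least
\[
\prod_{e\in\partial\pi}(1-F(s_e))
\Big(1-\sum_{\{e,e'\}\subset\partial\pi\text{ matched}}F(s_e+s_{e'})\Big).
\]
Given conditions 1 and 2 and the degrees, two specified boundary half-edges are
matched with probability $1/(L_n-2q-1)$. By regular variation, $F(2s)\le CF(s)$
for all $s\ge0$, and so $F(s+s')\le C(F(s)+F(s'))$. Since $\#\partial\pi\le S$,
the sum in the last display has conditional mean at most
$CS\Lambda/(L_n-2q-1)$.

We sum over the embeddings, use $(b+1)\PP(D=b+1)=\mu\PP(B=b)$, and compare with
\eqref{treelaw}. Let $\mathcal G=\{|L'-\mu n'|\le A_0u_n\}$. By \eqref{stable} we
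can choose $A_0$, depending only on $\delta$, so that
$\PP(\mathcal G)\ge1-\delta/3$. We obtain
\[
\PP(\hat\Pi\in d\pi)\ge\PP(\Pi\in d\pi)\,
\EE\Big[\mathbf 1_{\mathcal G}\Big(\frac{\mu n'}{L_n}\Big)^q
\Big(1-\frac{CS\Lambda}{L_n-2q-1}\Big)\Big].
\]
On $\mathcal G$ and for large $n$, we have $L_n\le\mu n'+(A_0+2)u_n$ and
$L_n-2q-1\ge\mu n/2$. Since $\pi$ is small, for small $\delta'$ the expectation
is at least
\[
(1-\delta/3)\,\e^{-C(A_0+2)\delta'}(1-C\delta').
\]
Choose $\delta'$ so that this is at least $1-2\delta/3$. Then use Lemma
\ref{smallpattern} to choose $\eps$ so that $\Pi$ is small with probability at
least $1-\delta/3$, for large $n$. The total variation distance is then at most
$\delta$.
\end{proof}

\section{Proof of Proposition \ref{hubs}}\label{sec:hubs}

We condition on the degrees. By \eqref{stable}, and since
$\EE[\#\mathcal H_\eps]$ is bounded, the bounds
\[
\#\mathcal H_\eps\le C,\qquad \sum_lD_l^2\le Cu_n^2,\qquad
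\mu n/2\le L_n\le2\mu n
\]
hold with probability as close to one as we wish, if $C$ and $n$ are large. We
assume them. It then suffices to treat one pair $i\ne j$ in $\mathcal H_\eps$.

Let $E_{ij}$ be the number of edges between $i$ and $j$. Then
\[
\EE[E_{ij}]=\frac{D_iD_j}{L_n-1}\ge\frac{\eps^2u_n^2}{2\mu n}\to\infty,\qquad
\EE[E_{ij}(E_{ij}-1)]\le\frac{(D_iD_j)^2}{(L_n-1)(L_n-3)} .
\]
By Chebyshev's inequality, $E_{ij}\ge\eps^2u_n^2/(4\mu n)$ with probability
$1-o(1)$. By Proposition \ref{small}(c), $F(At_n)\ge cA^an/u_n^2$ for fixed $A$
and large $n$. Therefore
\begin{equation}\label{direct}
\PP(W_n(i,j)>At_n)\le\exp(-c\eps^2A^a)+o(1).
\end{equation}
This proves the first claim.

For the second claim we use the usual first moment count of paths. For
$k\le L_n/2$, the geometric mean of $L_n-1,L_n-3,\dots,L_n-2k+1$ is at least
$((L_n/2)!)^{2/L_n}\ge L_n/(2\e)$. So the expected number of self-avoiding paths
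with $k$ edges from $i$ to $j$ is at most
\[
\frac{D_iD_j(\sum_lD_l^2)^{k-1}}{(L_n/(2\e))^k}
\le\Big(\frac{Cu_n^2}{n}\Big)^k\le\Big(\frac{C_2}{F(t_n)}\Big)^k
\]
for a constant $C_2$. For any $\lambda>0$, a given path with $k$ edges has weight
at most $At_n$ with probability at most
$\e^{\lambda A}(\EE[\e^{-\lambda Y/t_n}])^k$. Karamata's Abelian theorem
\cite[Section 1.7]{BGT} gives
\[
\EE[\e^{-\lambda Y/t_n}]\sim\Gamma(a+1)\lambda^{-a}F(t_n).
\]
Fix $\lambda$ with $C_2\Gamma(a+1)\lambda^{-a}<1/2$. For large $n$ and all $k$,
\[
\PP(W_n(i,j)\le At_n,\ H_n(i,j)>k)\le\e^{\lambda A}2^{-k}.
\]
We combine this with \eqref{direct}, choosing first $A$ and then $k$ large. \qed

\end{document}
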